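\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\V}{\mathcal V}
\newcommand{\Vgr}{\mathcal V^{\mathrm{gr}}}
\newcommand{\X}{\mathcal X}
\newcommand{\Rel}{\mathcal R}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cok}{coker}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Skew group algebras and orderability]{Realization by skew group algebras and orderability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a countable conical refinement monoid with order-unit $(M,u)$ on which every countable group $G$ acts, and prove that this action can be lifted to a unital von Neumann regular algebra realizing $(M,u)$ only if $G$ is left-orderable. The same holds for exchange algebras in which $6$ is invertible. Thus the realization problem for skew group algebras has a negative answer for every countable group which is not left-orderable, including the torsion-free ones. The proof rests on a Fredholm index with values in a free group, which is determined by $M$ alone. We also show that every regular algebra realizing $(M,u)$ maps onto a valued division ring whose value group has a free quotient of infinite rank.
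\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic invariant of a $G$-graded algebra $A$ under graded Morita equivalence is the monoid $\Vgr(A)$ of its finitely generated graded projective modules, with the action of $G$ by shifts. Abadie, Dokuchaev and Exel \cite{ADE} proved that each partially-strongly-graded algebra is strongly-graded-equivalent to the skew group algebra of a product partial action, and that the action can be taken global when the grading is strong. The range of $\Vgr$ is therefore a question about group actions: which actions on a monoid $\V(R)$ of projective modules come from actions on the algebra $R$? In \cite{ADE} the original algebra is replaced by an algebra of $G\times G$-matrices. Here we ask what can be realized when the unit has to be kept.

For the trivial group and von Neumann regular algebras this is the realization problem, which goes back to Goodearl \cite{Goodearl}. It asks whether each countable conical refinement monoid has the form $\V(R)$ with $R$ regular (see the survey \cite{Ara}). The answer is positive for dimension monoids and for finitely generated monoids \cite{ABP}, and further progress was made in \cite{AGwild} and \cite{ABCPV}. A graded version was formulated by Va\v s \cite{Vas}. The lifting of group actions from $K$-theory has been studied mostly for C*-algebras and finite groups, for instance in \cite{Katsura} and \cite{BS}. The earlier negative result closest to ours is due to Wehrung \cite{Wlift}, who found a finite commutative diagram of simplicial monoids with no lifting by exchange rings.

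When $G$ is finite, an action on a regular algebra visibly constrains the action on its monoid, because the translates of a principal right ideal add up to an invariant principal right ideal. This argument is not available for torsion-free groups, and we know of no earlier obstruction for them. We prove that there is one. \emph{If every action of a countable group $G$ on a countable conical refinement monoid, fixing an order-unit, lifts to a unital regular algebra, then $G$ is left-orderable.} A single monoid serves for all $G$.

After fixing the terminology in Section~\ref{sec:monoids}, we construct this monoid $(M,u)$ in Section~\ref{sec:M}. It carries an action of the automorphism group of a free group $F$ of infinite rank, and Theorem~\ref{thm:M} assigns an element of $F$ to suitable pairs of decompositions $u=x+a=x+b$. Relations of this shape underlie the wild monoid of \cite{AGwild}, and refinements are adjoined in the manner of \cite{Wemb} and \cite{AE}. The new point is that the labels in $F$ survive this process.

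In Section~\ref{sec:index} we show that an exchange algebra realizing $(M,u)$ has a local quotient $L$ with a canonical epimorphism $L^\times\to F$ (Theorem~\ref{thm:index}). This is a noncommutative counterpart of the usual index with values in $K_0$ of an ideal, for which see \cite{Perera}.

Section~\ref{sec:orders} deals with arbitrary epimorphisms $L^\times\to F$. By Theorem~\ref{thm:order}, the addition of $L$ turns such a map into a totally ordered group. For a division ring we obtain a valuation (Theorem~\ref{thm:valuation}). The idea of extracting a valuation from the fact that $x$ commutes with $1+x$ comes from the work on finite quotients of multiplicative groups of division rings \cite{RS}, \cite{ERS}, and is parallel to the theory of rigid elements of fields \cite{AEJ}. For a free quotient we give a direct argument.

The main results, Theorem~\ref{thm:main} and Corollary~\ref{cor:skew}, are obtained in Section~\ref{sec:main}. They do not decide the realization problem for the trivial group, nor the problem of \cite{Vas}, which allows twisted actions (see Remark~\ref{rem:limits}). They do show, in Corollary~\ref{cor:ungraded}, that a positive solution of the former must produce noncommutative valuations.

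All algebras are associative, and the base ring is $\mathbb Z$ unless another one is named. Modules are right modules and monoids are commutative. Throughout, $F$ is a free group with a fixed countably infinite basis.

\section{Monoids of graded algebras}\label{sec:monoids}

A monoid $M$ is \emph{conical} if $a+b=0$ forces $a=b=0$. It has \emph{refinement} if, whenever $p_1+p_2=q_1+q_2$, there are $z_{ij}\in M$ with $p_i=z_{i1}+z_{i2}$ and $q_j=z_{1j}+z_{2j}$. An element $u$ is an \emph{order-unit} if each element of $M$ is a summand of a multiple of $u$.

For a unital algebra $R$, let $\V(R)$ be the monoid of isomorphism classes of finitely generated projective $R$-modules. It is conical, with order-unit $[R]$. An automorphism $\alpha$ of $R$ acts on it by $[eR^n]\mapsto[\alpha(e)R^n]$, where $e$ is an idempotent matrix.

We call $R$ an \emph{exchange algebra} if for each $x\in R$ there is an idempotent $e\in xR$ with $1-e\in(1-x)R$. Regular algebras have this property, and it passes to $\End(P)$ for every finitely generated projective module $P$ \cite{Nicholson}. The monoid of an exchange algebra has refinement \cite[Corollary 1.3]{AGOP}.

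\begin{defn}
A unital algebra $R$ \emph{realizes} $(M,u)$ if it is given with an isomorphism $\V(R)\cong M$ which sends $[R]$ to $u$. An action of a group $G$ on $(M,u)$ \emph{lifts} to $R$ if it is induced, through this isomorphism, by a homomorphism $G\to\Aut(R)$.
\end{defn}

If $A=\oplus_{t\in G}A_t$ is a unital graded algebra, then $G$ acts on $\Vgr(A)$ by the shifts $(tP)_s=P_{t^{-1}s}$. Recall that a product partial action $\alpha$ of $G$ on $R$ consists of isomorphisms $\alpha_t:D_{t^{-1}}\to D_t$ between ideals of $R$, and that its skew group algebra is $R\rtimes_\alpha G=\oplus_tD_t\delta_t$ \cite[Section 5]{ADE}. Global actions are those with $D_t=R$ for all $t$.

\begin{prop}\label{prop:skew}
Let $\alpha$ be a product partial action of $G$ on a unital algebra $R$, and let $A=R\rtimes_\alpha G$. If $G$ fixes $[A]\in\Vgr(A)$, then $\alpha$ is global, and there is a $G$-equivariant isomorphism $(\V(R),[R])\cong(\Vgr(A),[A])$.
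\end{prop}

\begin{proof}
A graded isomorphism $tA\to A$ is the left multiplication by an invertible element of $A_t$. Hence $1\in A_tA_{t^{-1}}\subseteq D_t\delta_1$, so that $D_t=R$. Thus $\alpha$ is global and $A$ is strongly graded. By Dade's theorem \cite[Theorem 3.1.1]{NvO}, the map $[eR^n]\mapsto[eA^n]$ is an isomorphism of monoids. It is equivariant, because left multiplication by $\delta_t$ is a graded isomorphism $t(eA^n)\to\alpha_t(e)A^n$.
\end{proof}

\section{A refinement monoid with an index}\label{sec:M}

We shall work with presentations of monoids. Elements of a free commutative monoid will be called \emph{words}, and its generators \emph{letters}.

\begin{defn}\label{defn:system}
A \emph{labelled presentation} consists of the following data:
\begin{enumerate}
\item a countable set $\X$ with an element $u$; we write $W$ for the free commutative monoid on $\X$;
\item a set $\Rel$ of ordered pairs of nonzero words; we write $\sim$ for the congruence which it generates, and put $U=\{w\in W:w\sim u\}$;
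\item a homomorphism $\ep:W\to\mathbb Z_{\ge0}$, called the \emph{rank}, such that $\ep(u)=1$ and $\ep(p)=\ep(q)$ for $(p,q)\in\Rel$;
\item a map $H:U\to F$.
\end{enumerate}
We require that for each $(p,q)\in\Rel$ there be $\lambda\in F$, equal to $1$ if $\ep(p)=0$, such that
\begin{equation}\label{eq:label}
H(q+w)=H(p+w)\,\lambda\qquad\text{whenever }p+w\in U.
\end{equation}
The presentation is \emph{equivariant} if $\Aut(F)$ acts on $\X$, preserving $u$, $\Rel$ and $\ep$, and $H(\sigma w)=\sigma(H(w))$ for $\sigma\in\Aut(F)$ and $w\in U$.
\end{defn}

The pairs $p\sim q$ which satisfy the above requirement form a congruence. Consequently, \emph{the requirement holds for every pair $p\sim q$}. If $p+w\in U$ for some $w$, then $\lambda$ is unique and we denote it by $\lambda(p,q)$. Otherwise we put $\lambda(p,q)=1$.

Given a labelled presentation, let $E$ be the set of all quadruples $e=(p_1,p_2,q_1,q_2)$ of nonzero words with $p_1+p_2\sim q_1+q_2$. Form $\X'$ by adding to $\X$ four letters $z^e_{ij}$, $i,j\in\{1,2\}$, for each $e\in E$. The words
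\[
r^e_i=z^e_{i1}+z^e_{i2},\qquad s^e_j=z^e_{1j}+z^e_{2j}
\]
are the \emph{rows} and the \emph{columns} of $e$. Form $\Rel'$ by adding to $\Rel$ the pairs $(p_i,r^e_i)$ and $(q_j,s^e_j)$. There is a unique extension of $\ep$ which is compatible with $\Rel'$ and satisfies $\ep(z^e_{11})=\min\{\ep(p_1),\ep(q_1)\}$, and its values are nonnegative. Let $U'$ be the class of $u$ in the new congruence.

\begin{lem}\label{lem:step}
The map $H$ extends to a map $H':U'\to F$ which makes these data a labelled presentation. If the original presentation is equivariant, so is the new one.
\end{lem}

\begin{proof}
Call a word \emph{balanced} if, for each $e$, the letters $z^e_{11},z^e_{22}$ together occur in it as often as $z^e_{12},z^e_{21}$ together. Both members of each pair in $\Rel'$ are balanced, so all words in $U'$ are balanced.

The rows and columns of $e$ are exactly the four sums of a diagonal and an off-diagonal letter. Thus a balanced word can be written as a sum of terms, each of which is a letter of $\X$, a row or a column. We call such an expression a \emph{parsing}. Its \emph{reduction} is the word of $W$ obtained by replacing $r^e_i$ with $p_i$ and $s^e_j$ with $q_j$.

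The integral linear relations among $r_1^e,r_2^e,s_1^e,s_2^e$ are the multiples of $r^e_1+r^e_2=s^e_1+s^e_2$. Hence any two parsings of a word are connected by finitely many exchanges
\begin{equation}\label{eq:exchange}
r^e_1+r^e_2\ \longleftrightarrow\ s^e_1+s^e_2 .
\end{equation}
It follows that all reductions of a balanced word lie in one $\sim$-class. This class is the same for $p+w$ and $q+w$ when $(p,q)\in\Rel'$ and $w$ is balanced, as one sees by parsing the two summands separately. Therefore every reduction of a word in $U'$ belongs to $U$.

Take a parsing of $w\in U'$, with reduction $\bar w$. Since $\ep(w)=1$, exactly one term of the parsing has rank one. With $\kappa_e=\lambda(q_1+q_2,p_1+p_2)$, put
\[
H'(w)=\begin{cases}
H(\bar w)\,\kappa_e&\text{if the term of rank one is a column of }e,\\
H(\bar w)&\text{if it is a row or a letter of }\X.
\end{cases}
\]
We check that an exchange \eqref{eq:exchange} does not alter this value. If $r^e_1+r^e_2$ has rank zero, then the exchange affects neither the term of rank one nor, by \eqref{eq:label}, the element $H(\bar w)$. If it has rank one, the values given by the two parsings have the form
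\[
H(p_1+p_2+w_0)\quad\text{and}\quad H(q_1+q_2+w_0)\,\kappa_e,
\]
and they agree by the definition of $\kappa_e$. So $H'$ is well defined, and it clearly extends $H$.

Now let $(p,q)\in\Rel'$ and $p+w\in U'$. Then $w$ is balanced. Fix a parsing of $w$, and complete it with the evident parsings of $p$ and of $q$. If $\ep(p)=0$, the term of rank one lies in $w$, and $\bar p\sim\bar q$ are words of rank zero. Hence $H'(q+w)=H'(p+w)$. If $\ep(p)=1$, no term of $w$ has rank one, and $H'(q+w)=H'(p+w)\lambda$, where
\[
\lambda=\begin{cases}
\lambda(p,q)&\text{if }(p,q)\in\Rel,\\
1&\text{if }(p,q)=(p_i,r^e_i),\\
\kappa_e&\text{if }(p,q)=(q_j,s^e_j).
\end{cases}
\]
This proves \eqref{eq:label}. In the equivariant case $\Aut(F)$ acts on $E$, and we put $\sigma z^e_{ij}=z^{\sigma e}_{ij}$. Then $\Rel'$ and $\ep$ are preserved and $\kappa_{\sigma e}=\sigma(\kappa_e)$, so $H'$ is equivariant.
\end{proof}

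\begin{thm}\label{thm:M}
There are a countable conical refinement monoid $M$ with an order-unit $u$, an action of $\Aut(F)$ on $(M,u)$, and an invariant homomorphism $\ep:M\to\mathbb Z_{\ge0}$ with $\ep(u)=1$, having the following property. To each triple $x,a,b\in M$ with
\[
\ep(x)=1,\qquad x+a=x+b=u
\]
one can assign an element $\iota(x;a,b)\in F$ so that, whenever the terms are defined,
\begin{enumerate}
\item $\iota(x;a,c)=\iota(x;b,c)\,\iota(x;a,b)$;
\item $\iota(x+d;a,b)=\iota(x;d+a,d+b)$;
\item $\iota(\sigma x;\sigma a,\sigma b)=\sigma(\iota(x;a,b))$ for $\sigma\in\Aut(F)$;
\item each element of $F$ is a value of $\iota$.
\end{enumerate}
\end{thm}

\begin{proof}
Start with the letters $u$ and $x_f,a_f,b_f$ $(f\in F)$, and with the relations
\[
(u,\,x_f+a_f),\qquad(u,\,x_f+b_f).
\]
Give rank one to $u$ and $x_f$, and rank zero to $a_f$ and $b_f$. None of the words $u$, $x_f+a_f$, $x_f+b_f$ is a proper summand of another. So these words make up $U$, and only $w=0$ can occur in \eqref{eq:label}. Since all relations have rank one, the formulas
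\[
H(u)=H(x_f+a_f)=1,\qquad H(x_f+b_f)=f
\]
define a labelled presentation. It is equivariant for the action of $\Aut(F)$ on the subscripts.

Apply Lemma~\ref{lem:step} countably many times and take the union. Any two instances of \eqref{eq:label} occur at a common finite stage, so the union is again an equivariant labelled presentation. Let $M=W/{\sim}$ be the monoid which it presents.

No relation involves the zero word, hence $M$ is conical. Each initial letter is a summand of $u$ in $M$, and each later letter is a summand of a word of the preceding stage. Thus $u$ is an order-unit. An equation $p_1+p_2=q_1+q_2$ with four nonzero terms holds at some stage and is refined at the next. One with a zero term has an obvious refinement.

Given a triple as in the statement, represent $x,a,b$ by words, denoted by the same symbols, and put
\[
\iota(x;a,b)=H(x+b)\,H(x+a)^{-1}.
\]
By \eqref{eq:label}, a change of the word $x$ multiplies $H(x+a)$ and $H(x+b)$ on the right by the same element. A change of $a$ or $b$ has no effect, since these have rank zero. So $\iota$ is well defined. Properties (1)--(3) are immediate from the formula, and $\iota(x_f;a_f,b_f)=f$.
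\end{proof}

From now on $M$, $u$, $\ep$ and $\iota$ are as in Theorem~\ref{thm:M}. By (3) and (4), the action of $\Aut(F)$ on $M$ is faithful.

\section{The index of an exchange algebra}\label{sec:index}

In this section $R$ is an exchange algebra which realizes $(M,u)$. We identify $\V(R)$ with $M$, and $R$ with $\End(R_R)$. All modules are finitely generated and projective, and the \emph{rank} of $P$ is $\ep([P])$.

A homomorphism $f$ of modules will be called \emph{large} if $qfi=1_P$ for some maps $q,i$ and some module $P$ of rank one. If a composition is large, so is each of its factors. A map which factors through a module of rank zero is not large.

\begin{lem}\label{lem:large}
\begin{enumerate}
\item If $f+g$ is large, then $f$ or $g$ is large.
\item If $f:Q\to Q'$ and $g:Q'\to Q''$ are large, and $Q'$ has rank one, then $gf$ is large.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $qfi+qgi=1_P$, with $P$ of rank one. The exchange property of $\End(P)$ gives an idempotent $e$ such that $e$ factors through $f$ and $1-e$ factors through $g$. One of the modules $eP$, $(1-e)P$ has rank one, and its identity map factors through $f$ or $g$.

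(2) Let $qfi=1_P$ and $q'gi'=1_{P'}$, with $P,P'$ of rank one. The idempotent $e=i'q'g\in\End(Q')$ has image isomorphic to $P'$, so $(1-e)Q'$ has rank zero. In the sum $1_P=qefi+q(1-e)fi$ the second term is therefore not large. By (1) the first term is large, and it has $gf$ as a factor.
\end{proof}

Thus the elements of $R$ which are not large form a proper ideal $\mathfrak m$, and $R\setminus\mathfrak m$ is closed under products. Let $I\subseteq\mathfrak m$ be the ideal generated by the idempotents $e\in R$ with $eR$ of rank zero, and put
\[
L=R/I .
\]
If $x\in R$ and $qxi=1_P$, with $P$ of rank one, then the idempotents $x(iq)$ and $(iq)x$ have images of rank one. They are congruent to $1$ modulo $I$, so $x$ is invertible in $L$. Hence $L$ is a local algebra with maximal ideal $\mathfrak m/I$.

\begin{thm}\label{thm:index}
There is an epimorphism of groups $v:L^\times\to F$ with the following property. If $\alpha\in\Aut(R)$ acts on $M$ as $\sigma\in\Aut(F)$, then $\alpha$ induces an automorphism of $L$, and $v\circ\alpha=\sigma\circ v$.
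\end{thm}

\begin{proof}
By a \emph{chart} for a large element $x\in R$ we mean a map $i:P\to R$, with $P$ of rank one, such that $xi$ is a split monomorphism. Charts exist by definition, and they are split monomorphisms. We put
\[
v(x,i)=\iota\bigl([P];[\cok i],[\cok xi]\bigr).
\]

We first show that this does not depend on $i$. Let $a:Y\to P$ be a split monomorphism, with $Y$ of rank one. Then $\cok ia\cong\cok a\oplus\cok i$, and likewise for $xia$. So Theorem~\ref{thm:M}(2) gives
\begin{equation}\label{eq:restrict}
v(x,ia)=v(x,i).
\end{equation}
Let $i':P'\to R$ be another chart, and choose $q'$ with $q'xi'=1_{P'}$. By Lemma~\ref{lem:large}(2) the map $q'(xi)$ is large. Choose $Y$ of rank one and maps $a,b$ with $bq'xia=1_Y$, and put $a'=q'xia$. Then $a$ and $a'$ are split monomorphisms. The maps $ia$ and $i'a'$ have the common left inverse $bq'x$, while $xia$ and $xi'a'$ have the common left inverse $bq'$. The cokernel of a split monomorphism is isomorphic to the kernel of any of its left inverses. Therefore $v(x,ia)=v(x,i'a')$, and \eqref{eq:restrict} yields $v(x,i)=v(x,i')$. We write $v(x)$ for the common value.

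If $x$ and $y$ are large, take a chart $i$ for $xy$. Then $i$ is a chart for $y$, and $yi$ is a chart for $x$. By Theorem~\ref{thm:M}(1), $v(xy)=v(x)v(y)$.

Next we show that $v(x)$ depends only on $x+I$. It suffices to prove that $v(x+res)=v(x)$, where $r,s\in R$ and $e$ is an idempotent with $eR$ of rank zero. We may assume that $s$ is large, since otherwise $s=(1+s)-1$ is a difference of large elements. Choose $q,i$ with $qsi=1_P$, where $P$ has rank one. The element $y=iq\in R$ is large and $ysy=y$. Thus
\[
(x+res)\,y=(xy+re)\,sy,\qquad (xy+re)(1-e)=xy\,(1-e).
\]
All the factors here are large. The second equality gives $v(xy+re)=v(xy)$, and then the first gives
\[
v(x+res)\,v(y)=v(xy)\,v(sy)=v(xysy)=v(x)\,v(y),
\]
as required. So $v$ is a homomorphism on $L^\times$.

Let $f\in F$. By Theorem~\ref{thm:M}(4) there are a module $P$ of rank one and split monomorphisms $i,j:P\to R$ with $\iota([P];[\cok i],[\cok j])=f$. If $q$ is a left inverse of $i$, then $i$ is a chart for $jq$, and $v(jq)=f$. Hence $v$ is onto.

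Finally, let $\alpha$ act on $M$ as $\sigma$. It preserves ranks, hence also $I$ and $\mathfrak m$. Extension of scalars along $\alpha$ takes a chart for $x$ to a chart for $\alpha(x)$, and it applies $\sigma$ to the three classes defining $v(x)$. Now use Theorem~\ref{thm:M}(3).
\end{proof}

\section{Orders on groups of units}\label{sec:orders}

Let $L$ be any local algebra, with maximal ideal $J$, and let $v:L^\times\to F$ be any epimorphism. We refer to $v(x)$ as the \emph{value} of $x$. Two cases will be treated together:
\begin{enumerate}
\item[(a)] $L$ is a division ring, and we put $S=L^\times$;
\item[(b)] $6\in L^\times$ and $v(1+J)\neq1$, and we put $S=1+J$.
\end{enumerate}
In both cases $S$ is normal in $L^\times$, and $v(S)$ is a nontrivial normal subgroup of $F$.

A pair of units $(x,y)$ is \emph{admissible} if $v(x)\ne v(y)$ and, in case (b), $x^{-1}y$ is congruent to $1$ or to $1/2$ modulo $J$. The sum of an admissible pair is a unit. In case (a) this is because $v(-1)=1$, the group $F$ being torsion-free.

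\begin{lem}\label{lem:dichotomy}
If $(x,y)$ is admissible, then $v(x+y)\in\{v(x),v(y)\}$.
\end{lem}

\begin{proof}
Put $h=x^{-1}y$, $a=v(h)$ and $b=v(1+h)$. Then $a\neq1$. Suppose that $b\notin\{1,a\}$. Let $F_0$ be generated by the basis elements which occur in $a$ or $b$, and let $c$ be another basis element. Choose a unit $w$ with $v(w)=c$, and put $h'=whw^{-1}$. The element $z=1+h+h'$ is a unit. Indeed, in case (a) the values of $1+h$ and $h'$ are different, and in case (b) $z$ is congruent to $3$ or to $2$.

If $s$, $t$ and $s+t$ are units, then $s^{-1}(s+t)$ commutes with $s^{-1}t$. Applying this to $z=(1+h)+h'$ and to $z=h+(1+h')$, we find that
\[
b^{-1}v(z)\ \text{commutes with}\ b^{-1}cac^{-1},\qquad
a^{-1}v(z)\ \text{commutes with}\ a^{-1}cbc^{-1}.
\]
The words $b^{-1}cac^{-1}$ and $a^{-1}cbc^{-1}$ are cyclically reduced, and $c$ occurs in each of them just once with positive exponent. So they are not proper powers, and each generates its own centralizer. Thus there are integers $m,n$ with
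\[
b\,(b^{-1}cac^{-1})^m=v(z)=a\,(a^{-1}cbc^{-1})^n .
\]
Compare normal forms in the free product $F_0*cF_0c^{-1}\subseteq F$. The first syllable on the left is $cac^{-1}$ if $m>0$, and $b$ if $m\le0$. On the right it is $cbc^{-1}$ if $n>0$, and $a$ if $n\le0$. As $a$ and $b$ are distinct and nontrivial, this is a contradiction.
\end{proof}

For $x,y\in S$ we write
\[
x\prec y\quad\text{if}\quad v(x)\ne v(y)\ \text{ and }\ v(x+y)=v(x).
\]
By Lemma~\ref{lem:dichotomy}, if $v(x)\ne v(y)$ then exactly one of $x\prec y$ and $y\prec x$ holds. The relation $\prec$ is preserved by left and right multiplication by elements of $S$, and by conjugation by elements of $L^\times$.

\begin{lem}\label{lem:acyclic}
There is no cycle $x_0\prec x_1\prec\dots\prec x_n=x_0$ with $n\geq1$.
\end{lem}

\begin{proof}
Clearly there is none with $n\le2$. If $x\prec y\prec z\prec x$, the three values are distinct, and the pairs $(x+y,z)$, $(y+z,x)$, $(z+x,y)$ are admissible. By Lemma~\ref{lem:dichotomy},
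\[
v(x+y+z)\in\{v(x),v(z)\}\cap\{v(y),v(x)\}\cap\{v(z),v(y)\}=\emptyset .
\]
This excludes $n=3$, and shows that
\begin{equation}\label{eq:trans}
x\prec y\prec z\ \text{ and }\ v(x)\ne v(z)\quad\Longrightarrow\quad x\prec z.
\end{equation}

Suppose that there is a cycle, and take a shortest one. By \eqref{eq:trans} its values alternate between two elements of $F$. After a translation we may assume that $x_0=1$, so that these values are $1$ and $a=v(x_1)$. Let $z\in S$ satisfy $1\prec z$ and $v(z)\neq a$. Going backwards around the cycle and using \eqref{eq:trans}, we get $x_k\prec z$ for every $k$.

Choose a unit $w$ whose value does not commute with $a$, and put $x_1'=wx_1w^{-1}$. Then $1\prec x_1'$ and $v(x_1')\ne a$, so $x_1\prec x_1'$. The same reasoning, applied to the cycle conjugated by $w$ and to $z=x_1$, gives $x_1'\prec x_1$. This is impossible.
\end{proof}

\begin{thm}\label{thm:order}
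There is a normal subgroup $C$ of $S$, contained in $\ker v$, and a total order on $\Omega=S/C$ which is invariant under left and right translations, such that $x\prec y$ implies $xC<yC$.

If $\alpha\in\Aut(L)$ and $\sigma\in\Aut(F)$ satisfy $v\circ\alpha=\sigma\circ v$, then $\alpha$ induces an order-preserving automorphism of $\Omega$. If this automorphism is trivial, then $\sigma=1$.
\end{thm}

\begin{proof}
Let $<$ be the transitive closure of $\prec$. By Lemma~\ref{lem:acyclic} it is a strict partial order on $S$, and it agrees with $\prec$ on pairs with different values. We claim that
\begin{equation}\label{eq:weak}
x<y\quad\Longrightarrow\quad x<z\ \text{ or }\ z<y,\qquad\text{for every }z\in S.
\end{equation}
Indeed, take a chain $x=x_0\prec x_1\prec\dots\prec x_n=y$. The value of $z$ differs from that of $x_k$ for some $k\in\{0,1\}$. Then $x_k\prec z$ or $z\prec x_k$, which proves the claim.

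By \eqref{eq:weak}, the condition that neither $x<y$ nor $y<x$ is an equivalence relation on $S$, and $<$ induces a total order on its classes. The relation is invariant under translations on both sides. Hence its classes are the cosets of a normal subgroup $C$. Elements with different values are comparable, so $C\subseteq\ker v$.

An automorphism $\alpha$ as in the statement preserves $J$, $S$ and $\prec$, and therefore acts on the ordered group $\Omega$. If it acts trivially, then $\sigma$ fixes the normal subgroup $N=v(S)$ pointwise. For $f\in F$ and $n\in N$ we then have $\sigma(f)n\sigma(f)^{-1}=fnf^{-1}$, so $f^{-1}\sigma(f)$ centralizes $N$. A nontrivial normal subgroup of $F$ has trivial centralizer. Hence $\sigma=1$.
\end{proof}

\begin{thm}\label{thm:valuation}
If $L$ is a division ring, the quotient map $\omega:L^\times\to\Omega$ is a valuation, that is,
\[
\omega(x+y)\ge\min\{\omega(x),\omega(y)\}\qquad\text{whenever }x,\,y,\,x+y\ne0 .
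\]
Thus every epimorphism from the multiplicative group of a division ring onto $F$ factors through a valuation.
\end{thm}

\begin{proof}
We first observe that, given $p>1$ and a finite set $T\subseteq F$, there is $z$ with $1\prec z<p$ and $v(z)\notin T$. To see this, choose $z_0$ with $1\prec z_0$ and either $z_0=p$ or $z_0<p$. Choose a unit $w$ whose value is a basis element occurring neither in $v(z_0)$ nor in any element of $T$. The conjugates $z_+=wz_0w^{-1}$ and $z_-=w^{-1}z_0w$ satisfy $1\prec z_\pm$, and their values lie outside $T\cup\{v(z_0)\}$. If $z_0\prec z_+$, then $z_-\prec z_0$. So one of the two conjugates is smaller than $z_0$, and serves as $z$.

Suppose that the inequality fails. Multiplying by $(x+y)^{-1}$, we obtain $p,q>1$ with $p+q=1$. Use the observation twice, starting from an element of $\{p,q\}$ with the least image in $\Omega$. This gives $z,z'$ whose values lie outside $\{v(p),v(q)\}$, such that
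\[
1\prec z\prec z',\qquad z'\prec p,\qquad z'\prec q.
\]
Then $v(z+p)=v(z+z')=v(z)$, and Lemma~\ref{lem:dichotomy} gives
\[
v(z+z'+p)\in\{v(z),v(z')\}\cap\{v(z),v(p)\}=\{v(z)\}.
\]
Hence $z+p\prec z'\prec q$, and $z+p\prec q$ by \eqref{eq:trans}. It follows that $v(1+z)=v(z+p+q)=v(z)$, which contradicts $1\prec z$.
\end{proof}

\section{Lifting group actions}\label{sec:main}

Recall that a group is \emph{left-orderable} if it has a total order which is invariant under left translations. Any group of order-preserving bijections of a totally ordered set is left-orderable: choose a well-ordering of the set, and compare two bijections at the first point where they differ.

\begin{thm}\label{thm:main}
Let $R$ be a unital algebra which realizes $(M,u)$. Assume that $R$ is regular, or that $R$ is an exchange algebra in which $6$ is invertible. Let a group $G$ act on $M$ through a homomorphism $\pi:G\to\Aut(F)$. If this action lifts to $R$, then $\pi$ factors through a left-orderable quotient of $G$. In particular, if $\pi$ is injective, then $G$ is left-orderable.
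\end{thm}

\begin{proof}
By Theorem~\ref{thm:index}, $G$ acts on a local algebra $L$, with maximal ideal $J$, and there is an epimorphism $v:L^\times\to F$ with $v(gx)=\pi(g)(v(x))$ for $g\in G$. If $v(1+J)=1$, we replace $L$ by $L/J$ and are in case (a) of Section~\ref{sec:orders}. This happens when $R$ is regular, since a regular local algebra is a division ring. Otherwise we are in case (b).

By Theorem~\ref{thm:order}, $G$ acts on the totally ordered set $\Omega$, and the kernel $K$ of this action is contained in $\ker\pi$. The group $G/K$ is left-orderable.
\end{proof}

Every countable group $G$ embeds in $\Aut(F)$: index the basis of $F$ by $G\times\mathbb N$, and let $G$ act by left translations. This gives a faithful action of $G$ on $(M,u)$.

\begin{cor}\label{cor:skew}
Let $G$ be a countable group which is not left-orderable, acting on $(M,u)$ as above. Let $R$ be a unital regular algebra, or a unital exchange algebra in which $6$ is invertible. Then there is no global or product partial action $\alpha$ of $G$ on $R$ such that $A=R\rtimes_\alpha G$ satisfies $(\Vgr(A),[A])\cong(M,u)$ equivariantly.
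\end{cor}

\begin{proof}
Since $G$ fixes $u$, Proposition~\ref{prop:skew} would show that the action on $(M,u)$ lifts to $R$. This contradicts Theorem~\ref{thm:main}.
\end{proof}

The corollary applies to every countable group with a nontrivial element of finite order. It also applies to the torsion-free subgroups of finite index in $\mathrm{SL}_n(\mathbb Z)$, $n\ge3$, which are not left-orderable by \cite{Witte}.

The construction gives information on the ungraded problem as well.

\begin{cor}\label{cor:ungraded}
Every regular algebra which realizes $(M,u)$ maps onto a division ring $D$ with a valuation whose value group maps onto $F$. Moreover, $D$ contains the group algebra of $F$ over the center of $D$.
\end{cor}

\begin{proof}
The first statement follows from Theorems~\ref{thm:index} and~\ref{thm:valuation}, with $D=L$. As $F$ is free, $v$ has a homomorphic section $f\mapsto t_f$. Central units have value $1$, because $F$ has trivial center. So the terms of a nontrivial linear combination of the $t_f$, with nonzero central coefficients, have distinct values in $F$. They therefore have distinct valuations, and their sum is nonzero.
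\end{proof}

Some hypothesis such as the exchange property is needed in Theorem~\ref{thm:main}.

\begin{prop}
Over any field there is a unital algebra which realizes $(M,u)$ and to which the action of the whole group $\Aut(F)$ lifts.
\end{prop}

\begin{proof}
Let $(\X,\Rel)$ be the presentation of $M$ from the proof of Theorem~\ref{thm:M}. Form a separated graph with vertex set $\X\sqcup\Rel$ as follows. A vertex $(p,q)\in\Rel$ emits two classes of edges. The first has, for each letter $x$, as many edges ending at $x$ as there are occurrences of $x$ in $p$, and these edges are numbered $1,2,\dots$. The second class is obtained in the same way from $q$. The monoid of this separated graph is generated by the vertices, subject to the relations $(p,q)=p$ and $(p,q)=q$, so it is $M$.

By \cite[Theorem 4.3]{AGsep}, the map which sends each vertex to its class is an isomorphism from this monoid onto $\V(B)$, where $B$ is the Leavitt path algebra of the separated graph. The group $\Aut(F)$ acts on the graph and fixes the vertex $u$, so it acts on the unital algebra $uBu$. As $u$ is an order-unit, it is a full idempotent of $B$. Hence the inclusion $uBu\subseteq B$ induces an equivariant isomorphism $\V(uBu)\cong\V(B)\cong M$.
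\end{proof}

\begin{rem}\label{rem:limits}
Left-orderability is the strongest conclusion that the index $v$ can give. Let $G$ be countable and left-ordered, and order the basis $G\times\mathbb N$ of $F$ lexicographically. The resulting Magnus order on $F$ is invariant under $G$ and under translations on both sides (see \cite{DNR}). So $G$ acts on the Malcev--Neumann division ring $\mathbb Q((F))$, and the least element of the support defines an equivariant epimorphism onto $F$. We do not know whether the action on $M$ lifts for such groups. Even for the trivial group this is an instance of the realization problem.

For a crossed product whose cocycle is not central, Theorem~\ref{thm:main} applies only to an extension of $G$ by inner automorphisms. That extension may be free, so there is no restriction on $G$. The theorem also says nothing about the actions obtained from such crossed products by the matrix construction of \cite{ADE}, which does not preserve the unit. Finally, we have not treated exchange algebras which are not regular and in which $6$ is not invertible.
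\end{rem}

\end{document}
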